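# A short proof of the emergence of jumps in quantum trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benoist, Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini proved that a diffusive quantum trajectory with three time scales converges, in the Meyer–Zheng topology, to a Markov jump process on the pointer states. We prove their theorem, with the same hypotheses, in about two pages. The proof uses one linear equation for the mean and one scalar differential inequality. It needs no tightness criterion, stochastic flow or spectral perturbation theory. It also gives convergence of the finite-dimensional distributions at all positive times.

## 1. The theorem

Let $\mathcal S=\{\rho\in M_d(\mathbb C):\rho\ge0,\ \operatorname{tr}\rho=1\}$. We use the Hilbert–Schmidt norm, so $\|\rho\|\le1$ on $\mathcal S$. For $\alpha=0,1,2$, fix a Hermitian matrix $H^{(\alpha)}$, finitely many matrices $L_k^{(\alpha)}$, and efficiencies $\eta_\alpha(k)\in[0,1]$. Put

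$$
\mathcal L^{(\alpha)}X=-\mathrm i[H^{(\alpha)},X]+\sum_k\Big(L_k^{(\alpha)}XL_k^{(\alpha)*}-\tfrac12\{L_k^{(\alpha)*}L_k^{(\alpha)},X\}\Big),
$$

$$
\sigma_k^{(\alpha)}(\rho)=\sqrt{\eta_\alpha(k)}\,\Big(L_k^{(\alpha)}\rho+\rho L_k^{(\alpha)*}-\operatorname{tr}\big[(L_k^{(\alpha)}+L_k^{(\alpha)*})\rho\big]\rho\Big),
$$

and $\mathcal L_\gamma=\mathcal L^{(0)}+\gamma\mathcal L^{(1)}+\gamma^2\mathcal L^{(2)}$. The quantum trajectory solves the Itô equation

$$
d\rho_t^\gamma=\mathcal L_\gamma\rho_t^\gamma\,dt+\sum_{\alpha,k}\gamma^{\alpha/2}\sigma_k^{(\alpha)}(\rho_t^\gamma)\,dW_t^{\alpha,k},\qquad \rho_0^\gamma=\varrho\in\mathcal S,\tag{1}
$$

where the $W^{\alpha,k}$ are independent Brownian motions. As in [1], we take as given the standard fact that (1) has a unique strong solution, which is a continuous $\mathcal S$-valued Markov process [2].

The hypotheses are those of [1].

- **(QND)** The matrices $H^{(2)}$, $L_k^{(2)}$ and $L_k^{(1)}$ are all diagonal in one orthonormal basis $(e_i)_{i=1}^d$. Matrix entries refer to this basis, and $E_{ij}=e_ie_j^*$.
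- **(ID)** For all $i\ne j$ there is $k$ with $\eta_2(k)>0$ and $\operatorname{Re}(L_k^{(2)})_{ii}\ne\operatorname{Re}(L_k^{(2)})_{jj}$.

Write $l_{ki}=(L_k^{(2)})_{ii}$ and

$$
\tau_{ij}=-\tfrac12\sum_k|l_{ki}-l_{kj}|^2-\mathrm i\Big(H^{(2)}_{ii}-H^{(2)}_{jj}+\sum_k\operatorname{Im}(\overline{l_{ki}}\,l_{kj})\Big).\tag{2}
$$

Then $\tau_{ii}=0$ and $\tau_{ji}=\overline{\tau_{ij}}$. By (ID), $\tau_{ij}\neq0$ for $i\ne j$. Let $T$ be the matrix with zero row sums and off-diagonal entries

$$
T_{ij}=\sum_k\big|(L_k^{(0)})_{ji}\big|^2+\frac{|H^{(1)}_{ij}|^2}{|\tau_{ij}|^2}\sum_k|l_{ki}-l_{kj}|^2 .\tag{3}
$$

Let $\mathbf x$ be the Markov chain on $\{e_1,\dots,e_d\}$ with generator $T$ and $\mathbb P(\mathbf x_0=e_i)=\varrho_{ii}$. Put $\xi_t=\mathbf x_t\mathbf x_t^*$.

Let $\mathbb L^0$ be the space of Borel paths $\mathbb R_+\to M_d(\mathbb C)$, modulo equality almost everywhere. The Meyer–Zheng topology [3] on $\mathbb L^0$ is separable and is given by the metric

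$$
D(w,w')=\int_0^\infty\big(1\wedge\|w(t)-w'(t)\|\big)\,e^{-t}\,dt .
$$

**Theorem.** *Assume (QND) and (ID). As $\gamma\to\infty$:*

*(a) for every $t>0$ and every Lipschitz $f:\mathcal S\to\mathbb R$, $\mathbb Ef(\rho_t^\gamma)\to\mathbb Ef(\xi_t)$ uniformly in $\varrho\in\mathcal S$;*

*(b) for all $t_1,\dots,t_n>0$, $(\rho_{t_1}^\gamma,\dots,\rho_{t_n}^\gamma)\to(\xi_{t_1},\dots,\xi_{t_n})$ in law;*

*(c) $\rho^\gamma\to\xi$ in law in $(\mathbb L^0,D)$.*

Part (c) is the main theorem of [1].

## 2. Previous work and what is new

Bauer, Bernard and Tilloy [4] found the rates and the limiting transition kernel by formal perturbation of the diffusion generator. Ballesteros, Crawford, Fraas, Fröhlich and Schubnel [5] proved a related theorem for measurements made at Poisson times.

To my knowledge, the only proof of (c) in this generality is that of [1]. It also gives (b) in a sense integrated over the times. Later, Faure [6] treated diffusions on a simplex. Faure and Rousset [7] gave a general martingale approach, based on Meyer–Zheng compactness, which also yields finite-dimensional convergence. Both papers are stated for two time scales. They do not include the intermediate scale $\gamma\mathcal L^{(1)}$, which produces the second term of (3).

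**What is new is the proof.** It compares with [1] as follows.

| Task | In [1] | Here |
|---|---|---|
| Limit of the mean | Abstract homogenization theorem, using a memory-kernel equation, contour integrals and the Russo–Dye theorem (§§3.1–3.2) | Integrate the linear equation, substitute once, and apply Gronwall's lemma |
| Off-diagonal entries | Stochastic flow, Girsanov's theorem, the Burkholder–Davis–Gundy inequality and negative moments (§§4.1–4.3) | No estimate needed |
| Tightness | Meyer–Zheng criterion (§4.2) | Not needed |
| Identification of the limit | Subsequential limits and time-integrated marginals (§§4.4–4.5) | A Riccati inequality and the Markov property |

The saving comes from the order of the argument. To prove tightness first, [1] needs the off-diagonal entries to be $O(1/\gamma)$ in $L^1$. We prove convergence at fixed times first. For that, the off-diagonal entries need precise control only after averaging over time and over the noise, and then the problem is linear algebra. Convergence in $\mathbb L^0$ follows from Fubini's theorem.

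Several ingredients are borrowed, and all of them are proved here.

- The function $\sum_i\rho_{ii}^2$, the replacement of a test function by an affine one, and the algebra giving (3) appear in [1].
- Step 1 is a form of classical second-order averaging; compare [8].
- Quadratic differential inequalities like that of Step 2 are familiar from state reduction models [9].
- The principle in Step 4, that finite-dimensional convergence of measurable processes implies convergence in law in $\mathbb L^0$, is known [10, 11, 12].

Section 3 is the complete proof. Section 4 is an optional complement giving the optimal rate in (a).

## 3. Proof of the theorem

We take $\gamma\ge1$ and write $\rho_t=\rho_t^\gamma$. Constants $c,C>0$, and those implicit in $O(\cdot)$, never depend on $\gamma$ or $\varrho$. We write $p_i=p_i(\rho)=\rho_{ii}$ and regard $p(\rho)$ as a probability row vector.

Define three linear maps on $M_d(\mathbb C)$:

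- $\Pi$ is the projection onto diagonal matrices;
- $KX=-\mathrm i[H^{(1)},X]$;
- $RE_{ij}=E_{ij}/\tau_{ij}$ for $i\ne j$, and $RE_{ii}=0$.

If $L=\operatorname{diag}(z_1,\dots,z_d)$, the map $X\mapsto LXL^*-\frac12\{L^*L,X\}$ multiplies $E_{ij}$ by

$$
z_i\bar z_j-\tfrac12|z_i|^2-\tfrac12|z_j|^2=-\tfrac12|z_i-z_j|^2-\mathrm i\operatorname{Im}(\bar z_iz_j),
$$

which vanishes for $i=j$. So (QND) gives $\mathcal L^{(2)}E_{ij}=\tau_{ij}E_{ij}$ and the first four identities in

$$
\Pi\mathcal L^{(2)}=0,\quad R\mathcal L^{(2)}=I-\Pi,\quad \Pi\mathcal L^{(1)}=\Pi K,\quad \mathcal L^{(1)}\Pi=K\Pi,\quad \Pi K\Pi=0.\tag{4}
$$

The last holds because a commutator with a diagonal matrix has zero diagonal.

### Step 1. The mean

**Lemma 1.** *Uniformly for $t$ in bounded intervals, $\mathbb E\,p(\rho_t)=p(\varrho)e^{tT}+O(\gamma^{-1})$.*

*Proof.* Let $m(t)=\mathbb E\rho_t$ and $u=\int_0^tm(s)\,ds$. Both are $O(1)$, because $\rho_s\in\mathcal S$. The stochastic integrals in (1) have bounded integrands, so taking expectations gives

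$$
m(t)-\varrho=\mathcal L^{(0)}u+\gamma\mathcal L^{(1)}u+\gamma^2\mathcal L^{(2)}u.\tag{5}
$$

Apply $\gamma^{-2}R$ to (5). By (4),

$$
u=\Pi u-\gamma^{-1}R\mathcal L^{(1)}u+O(\gamma^{-2}).
$$

In particular $u=\Pi u+O(\gamma^{-1})$. Substituting this in the right-hand side gives

$$
u=\Pi u-\gamma^{-1}RK\Pi u+O(\gamma^{-2}).\tag{6}
$$

Now apply $\Pi$ to (5), and use (4) and (6). With $G=\Pi(\mathcal L^{(0)}-KRK)$,

$$
\Pi m(t)-\Pi\varrho=\Pi\mathcal L^{(0)}u+\gamma\Pi Ku=G\,\Pi u+O(\gamma^{-1}).\tag{7}
$$

We compute $GE_{ii}$. Write $H=H^{(1)}$ and let $j\ne i$. First, $(\mathcal L^{(0)}E_{ii})_{jj}=\sum_k|(L_k^{(0)})_{ji}|^2$. Next, $Y=RKE_{ii}$ is supported on row $i$ and column $i$, with $Y_{ij}=\mathrm iH_{ij}/\tau_{ij}$ and $Y_{ji}=-\mathrm iH_{ji}/\tau_{ji}$. Hence

$$
-(KY)_{jj}=\mathrm i\,(H_{ji}Y_{ij}-Y_{ji}H_{ij})=-|H_{ij}|^2\Big(\frac1{\tau_{ij}}+\frac1{\tau_{ji}}\Big)=\frac{|H_{ij}|^2}{|\tau_{ij}|^2}\,(-2\operatorname{Re}\tau_{ij}).
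$$

By (2) and (3), $(GE_{ii})_{jj}=T_{ij}$. Both $\mathcal L^{(0)}$ and $K$ take values in traceless matrices, so this also holds for $j=i$. Thus (7) reads

$$
\mathbb E\,p(\rho_t)=p(\varrho)+\int_0^t\mathbb E\,p(\rho_s)\,T\,ds+O(\gamma^{-1}).
$$

The function $p(\varrho)e^{tT}$ solves the same equation without the error term. Subtract the two equations and apply Gronwall's lemma. ∎

### Step 2. Collapse

Let $V(\rho)=1-\sum_ip_i^2=\sum_{i\ne j}p_ip_j$.

**Lemma 2.** *For all $t>0$, $\mathbb EV(\rho_t)\le C\big(\gamma^{-1/2}+(\gamma^2t)^{-1}\big)$.*

*Proof.* Put $a_{ki}=2\sqrt{\eta_2(k)}\operatorname{Re}l_{ki}$ and $\bar a_k=\sum_ia_{ki}p_i$. The diagonal entries of $\sigma_k^{(2)}(\rho)$ are $s_{ki}=p_i(a_{ki}-\bar a_k)$. Therefore

$$
(a_{ki}-a_{kj})\,p_ip_j=p_js_{ki}-p_is_{kj}.
$$

For $i\ne j$, (ID) provides $k$ with $a_{ki}\ne a_{kj}$, and then $p_ip_j\le C(|s_{ki}|+|s_{kj}|)$. Summing over pairs and using Cauchy–Schwarz gives $\sum_{k,i}s_{ki}^2\ge cV^2$ on $\mathcal S$.

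By Itô's formula, $v(t)=\mathbb EV(\rho_t)$ is continuously differentiable, with

$$
v'(t)=-2\,\mathbb E\sum_ip_i(\rho_t)\,(\mathcal L_\gamma\rho_t)_{ii}-\sum_{\alpha,k,i}\gamma^\alpha\,\mathbb E\big[(\sigma_k^{(\alpha)}(\rho_t)_{ii})^2\big].
$$

The first term is $O(\gamma)$, because $\Pi\mathcal L^{(2)}=0$. Each $\sigma_k^{(\alpha)}(\rho)$ is Hermitian, so the squares are nonnegative. Keeping only those with $\alpha=2$ and using $\mathbb E[V^2]\ge v^2$, we get

$$
v'\le C\gamma-c\gamma^2v^2.\tag{8}
$$

With these constants, put $\phi(t)=\sqrt{C/(c\gamma)}+1/(c\gamma^2t)$. Then $\phi'>C\gamma-c\gamma^2\phi^2$, and $v\le1<\phi$ for small $t$. At a first time where $v=\phi$ we would have $v'\ge\phi'$, contradicting (8). So $v<\phi$ on $(0,\infty)$. ∎

### Step 3. Fixed times: proof of (a) and (b)

For $f:\mathcal S\to\mathbb R$, put

$$
Q_tf(\varrho)=\sum_{i,j}\varrho_{ii}\,(e^{tT})_{ij}\,f(E_{jj})=\mathbb Ef(\xi_t).
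$$

This is an affine, hence Lipschitz, function of $\varrho$.

To prove (a), we may assume that $f$ is $1$-Lipschitz with $f(E_{11})=0$, so that $|f|\le2$. For $\rho\in\mathcal S$ we have $\|\rho-E_{jj}\|^2=\|\rho\|^2-2p_j+1\le2(1-p_j)$. By Cauchy–Schwarz,

$$
\Big|f(\rho)-\sum_jp_jf(E_{jj})\Big|\le\sum_jp_j\|\rho-E_{jj}\|\le\sqrt{2V(\rho)}.
$$

Take $\rho=\rho_t$, take expectations, and use Lemma 1. For $t$ in bounded intervals,

$$
\big|\mathbb Ef(\rho_t)-Q_tf(\varrho)\big|\le\mathbb E\sqrt{2V(\rho_t)}+O(\gamma^{-1}).\tag{9}
$$

For $t>0$, Jensen's inequality and Lemma 2 show that the right-hand side tends to $0$ uniformly in $\varrho$. This proves (a).

Next we show that, for Lipschitz $f_1,\dots,f_n$ and $t_1,\dots,t_n>0$,

$$
\mathbb E\prod_{r=1}^nf_r(\rho_{t_r})\longrightarrow\mathbb E\prod_{r=1}^nf_r(\xi_{t_r}).\tag{10}
$$

After reordering and merging factors, assume $t_1<\dots<t_n$. The case $n=1$ is (a). For $n>1$, put $h=t_n-t_{n-1}$. By the Markov property and the uniformity in (a), replacing $f_n(\rho_{t_n})$ by $Q_hf_n(\rho_{t_{n-1}})$ changes the left-hand side by $o(1)$. The same replacement for $\xi$ leaves the right-hand side unchanged. Since $f_{n-1}\cdot Q_hf_n$ is Lipschitz, (10) follows by induction.

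Linear combinations of such products include all polynomials, which are dense in $C(\mathcal S^n)$. This proves (b).

### Step 4. Paths: proof of (c)

Both processes are right-continuous, so their distances to a fixed path are measurable, by Fubini's theorem. By separability, every open subset of $\mathbb L^0$ is a countable union of open balls. In particular, $\rho^\gamma$ and $\xi$ are random elements of $\mathbb L^0$.

For any $w_1,\dots,w_n\in\mathbb L^0$, Fubini's theorem gives

$$
\mathbb E\prod_{r=1}^nD(\rho^\gamma,w_r)=\int_{(0,\infty)^n}\mathbb E\Big[\prod_{r=1}^n\big(1\wedge\|\rho_{t_r}-w_r(t_r)\|\big)\Big]\,e^{-t_1-\dots-t_n}\,dt_1\cdots dt_n.
$$

By (10) and dominated convergence, this tends to $\mathbb E\prod_rD(\xi,w_r)$. The $w_r$ may be repeated, so all mixed moments of the distances converge. The distances lie in $[0,1]$, so Weierstrass's theorem gives

$$
\big(D(\rho^\gamma,w_r)\big)_{r\le n}\longrightarrow\big(D(\xi,w_r)\big)_{r\le n}\quad\text{in law in }[0,1]^n.\tag{11}
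$$

Let $U\subset\mathbb L^0$ be open, and write $U=\bigcup_{r\ge1}B(w_r,\varepsilon_r)$. The set $\{z\in[0,1]^n: z_r<\varepsilon_r\text{ for some }r\le n\}$ is open. So (11) and the portmanteau theorem give, for every $n$,

$$
\liminf_{\gamma\to\infty}\mathbb P(\rho^\gamma\in U)\ \ge\ \liminf_{\gamma\to\infty}\mathbb P\Big(\rho^\gamma\in\bigcup_{r\le n}B(w_r,\varepsilon_r)\Big)\ \ge\ \mathbb P\Big(\xi\in\bigcup_{r\le n}B(w_r,\varepsilon_r)\Big).
$$

Letting $n\to\infty$, we obtain $\liminf_\gamma\mathbb P(\rho^\gamma\in U)\ge\mathbb P(\xi\in U)$ for every open $U$. By the portmanteau theorem, this is (c). The theorem is proved. ∎

## 4. Complement: the optimal rate

This section is not needed for the theorem. We sharpen Lemma 2 by using a regularized version of $\sqrt{p_ip_j}$, a Lyapunov function known for unperturbed non-demolition measurements [13].

**Proposition.** *Assume (QND) and (ID). For all $t\ge0$ and $\gamma\ge1$,*

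$$
\mathbb E\sqrt{V(\rho_t)}\le C\big(e^{-c\gamma^2t}+\gamma^{-1}\big).\tag{12}
$$

*Consequently, for every $1$-Lipschitz $f$ and $0\le t\le t_*$,*

$$
|\mathbb Ef(\rho_t)-\mathbb Ef(\xi_t)|\le C(t_*)\big(e^{-c\gamma^2t}+\gamma^{-1}\big).\tag{13}
$$

*If $H^{(1)}$ is not diagonal, the term $\gamma^{-1}$ in (13) cannot be replaced by $o(\gamma^{-1})$.*

Positivity of $\rho$ gives $|\rho_{ij}|^2\le p_ip_j$, so $\|\rho-\Pi\rho\|\le\sqrt{V(\rho)}$. Thus (12) also recovers the off-diagonal estimate proved in [1, §§4.1–4.3].

*Proof.* Fix $i\ne j$. Put $x=p_i+\gamma^{-2}$, $y=p_j+\gamma^{-2}$ and $F=\sqrt{xy}$, and note that $x,y\in[\gamma^{-2},2]$. Write $b_i=(\mathcal L_\gamma\rho)_{ii}$. By Itô's formula, the drift of $F(\rho_t)$ is

$$
\frac F2\Big(\frac{b_i}x+\frac{b_j}y\Big)-\frac F8\sum_{\alpha,k}\gamma^\alpha\Big(\frac{\sigma_k^{(\alpha)}(\rho)_{ii}}x-\frac{\sigma_k^{(\alpha)}(\rho)_{jj}}y\Big)^2 .
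$$

By (4), $b_i=\gamma(K\rho)_{ii}+O(1)$. The entry $(K\rho)_{ii}$ involves only row $i$ and column $i$ of $\rho$, whose entries have modulus at most $\sqrt{p_i}$. Hence $|b_i|\le C\gamma\sqrt x$, and likewise $|b_j|\le C\gamma\sqrt y$. The first term of the drift is therefore $O(\gamma)$.

In the sum, keep one term with $\alpha=2$ and $\delta:=a_{ki}-a_{kj}\ne0$. Since $s_{ki}/x=(a_{ki}-\bar a_k)(1-\gamma^{-2}/x)$, and $(\delta+z)^2\ge\delta^2-2|\delta z|$ for real $z$,

$$
\gamma^2F\Big(\frac{s_{ki}}x-\frac{s_{kj}}y\Big)^2\ge\gamma^2\delta^2F-C\Big(\frac Fx+\frac Fy\Big).
$$

Both $F/x$ and $F/y$ are at most $\sqrt2\,\gamma$. So $\frac d{dt}\mathbb EF\le C\gamma-\frac18\delta^2\gamma^2\,\mathbb EF$, which gives

$$
\mathbb EF(\rho_t)\le2e^{-\delta^2\gamma^2t/8}+C/\gamma.
$$

Since $\sqrt V\le\sum_{i\ne j}\sqrt{p_ip_j}$, this proves (12). Then (13) follows from (9).

For optimality, choose $i\ne j$ with $H^{(1)}_{ij}\ne0$, and take $\varrho=E_{ii}$. The $(i,j)$ entry of (6), together with Lemma 1, gives

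$$
\gamma\int_0^t\mathbb E(\rho_s)_{ij}\,ds\longrightarrow\frac{\mathrm iH^{(1)}_{ij}}{\tau_{ij}}\int_0^t\big((e^{sT})_{ij}-(e^{sT})_{ii}\big)\,ds.
$$

This limit is nonzero for small $t>0$. On the other hand, $(\xi_s)_{ij}=0$. If (13) held with $o(\gamma^{-1})$, then applying it to $\operatorname{Re}\rho_{ij}$ and $\operatorname{Im}\rho_{ij}$ and integrating over $[0,t]$ would force the limit to be zero. ∎
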